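\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\sV}{\mathsf{V}}
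\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cD}{\check\Delta}
\newcommand{\PM}{\check{PM}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\D}{D}

\begin{document}

\title[Log Calabi-Yau moduli without simplicity]
{Moduli of Toric Log Calabi-Yau Spaces without Simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

In the approach to mirror symmetry of Gross and Siebert \cite{GS06}, a
degenerating family of Calabi-Yau varieties is replaced by its central
fibre, a toric log Calabi-Yau space. The discrete invariant of such a
space is its dual intersection complex $(B,\P)$. The role of complex
moduli is played by the set $\foM(B,\P)$ of positive log Calabi-Yau
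spaces with this dual intersection complex, up to isomorphisms
preserving $B$. If $(B,\P)$ is positive and \emph{simple}, then
\cite[Theorem~5.4]{GS06} states that
\[
\foM(B,\P)=H^1(B,\iota_*\Lambda\otimes\Gm),
\]
where $\iota$ is the inclusion of the regular locus of $B$, and
\cite[Theorem~5.19]{GS06} relates this group to the logarithmic Picard
group of the mirror. In this paper we remove the hypothesis of
simplicity from both theorems. We treat every positive $(B,\P)$, in
every dimension and characteristic.

The quintic already shows what has to change. For the family
$x_0\cdots x_4+tf_5=0$ in $\PP^4$, the manifold $B$ is the boundary of a
$4$-simplex. The log structure is singular along ten plane quintic
curves. Their equations have coefficients at the vertices of their Newton
polygons, and these account for one parameter. There are $100$ further
coefficients, at interior lattice points of the polygons and of their
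edges. In characteristic zero the moduli space is
$\Gm\times(\AA^{100}/\mu_5^3)$, see Example~\ref{quintic}. A second
phenomenon appears in the local model of \cite[Example~4.28]{GS06}. There
a hexagon has two Minkowski decompositions, and the space of log
structures has two components of different dimensions.

These two phenomena govern the general case. A positive log structure is
a system of Laurent polynomials. We factor their restrictions to every
stratum $X_\tau$ into irreducibles. Each factor has a Newton polytope
$\cD_i$, and its multiplicities are the edge lengths of a second polytope
$\Delta_i$, tangent to $\tau$. Together these polytopes form what we call
an \emph{admissible decomposition} $\F$ of the monodromy of $B$. There
are finitely many such $\F$. Each defines a constructible sheaf of
lattices $\Lambda_\F$ on $B$ and a finite graph $\Theta_\F$ of interior
lattice points. We obtain four results.

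First, $\foM(B,\P)$ is a finite disjoint union
\[
\foM(B,\P)=\coprod_{\F}\ \foM^\circ_\F/\Aut(\F).
\]
Here $\foM_\F^\circ$ is an explicit open subset of a variety $\foM_\F$
fibred over $H^1(B,\Lambda_\F\otimes\Gm)$. The fibres are spaces of
sections of rank one local systems on $\Theta_\F$, modulo a finite group
(Theorem~\ref{classification}). In the simple case this is the theorem of
Gross and Siebert.

Second, we list the irreducible components of $\foM(B,\P)$ in terms of
these cohomology groups. The normalization of every component has the
form
\[
\Gm^a\times(\AA^b/\Gamma)
\]
with $\Gamma$ finite and diagonalizable (Theorem~\ref{components}). So
although the moduli space is cut out by non-linear equations, its
normalization is always a disjoint union of simplicial affine toric
varieties.

Third, the sheaves $\Lambda_\F$ also appear on the K\"ahler side. The
logarithmic Picard group of any positive log Calabi-Yau space is computed
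by the sheaf of the Legendre dual decomposition (Theorem~\ref{picard}).
This holds over $\ZZ$. In \cite{GS06} the integral statement requires
standard simplices in addition to simplicity.

Fourth, $\foM(B,\P)$ is non-empty if and only if an admissible
decomposition exists, and then the trivially glued space $X_0(B,\P,1)$
carries a positive log structure (Corollary~\ref{existence}). After
Example~4.28 of \cite{GS06} it is noted that $X_0(B,\P,1)$ always has a
log Calabi-Yau structure in dimension three, and the higher-dimensional
case is left open. For positive structures the answer is negative. For
each $n\ge4$ we construct a positive polarized $n$-sphere with empty
moduli space, whose discrete Legendre transform has non-empty moduli
space (Theorem~\ref{counterexample}).

Beyond the simple case, $\foM(B,\P)$ seems to have been determined in
general only for surfaces \cite[Theorem~4.26]{GS06}. The reconstruction
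theorem of \cite{GS11} weakens simplicity to local rigidity, but takes
the log structure as input. Ruddat \cite{Ru} studies the Hodge groups of
non-simple spaces of complete intersection type. His reduced monodromy
polytopes are close relatives of our $\Delta_i$ and $\cD_i$ in the
transverse case. Prince \cite{Pr} uses Minkowski decompositions to
perturb boundaries of reflexive $4$-polytopes into simple manifolds.
Corti and Ruddat \cite{CR} construct the sheaf of log structures on more
general spaces. The idea of reading off Minkowski summands from the
factors of polynomials comes from the deformation theory of toric
singularities, where it is used for polynomials in one variable by
Altmann \cite{Al} and Filip \cite{Fi1,Fi2}. On a single stratum the
outcome is a polyhedral divisor of the kind considered in \cite{AH}. The
new step is to do this on all strata at once and to solve the resulting
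matching conditions.

Section~1 rewrites the gluing formulae of \cite{GS06} in terms of
polynomials. Section~2 introduces decompositions, and its main point is
Proposition~\ref{structure}. The moduli space is described in
Section~3. Section~4 treats the Picard group and the examples.

\begin{remark}
We work over an algebraically closed field $k$, and all parameter spaces
carry their reduced structure. Throughout, $B$ is compact of dimension
$n\ge2$, and $\P$ is a positive toric polyhedral decomposition obtained
from \cite[Construction~1.26]{GS06}. Cells may self-intersect. Notation
that is not explained is that of \cite{GS06}.
\end{remark}

\section{Log structures and Laurent polynomials}

\subsection{Polytopes and polynomials}

The letters $v,\omega,\rho,\sigma$ denote cells of dimensions
$0,1,n-1,n$. Arrows are morphisms of $\Cat(\P)$. For $\tau\in\P$ put
\[
\sV(\tau)=\{u:v\to\tau\},\qquad \sE(\tau)=\{h:\omega\to\tau\},\qquad
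\sM(\tau)=\{g:\tau\to\sigma\}.
\]
The cell $\tau$ has a tangent lattice $\Lambda_\tau$ and a normal fan
$\check\Sigma_\tau$. The stratum $X_\tau$ has the complete fan
$\Sigma_\tau$, with one cone $K_e$ for each $e:\tau\to\tau'$. Its
character lattice is $N_\tau=\Lambda_\tau^\perp$.

An \emph{outer polytope} at $\tau$ is a lattice polytope
$\cD\subseteq N_{\tau,\RR}$, up to translation, whose normal fan is
refined by $\Sigma_\tau$. For $e:\tau\to\tau'$ let $\cD^e$ be the face on
which the elements of $K_e$ are minimal. It is an outer polytope at
$\tau'$. Dually, an \emph{inner polytope} at $\tau'$ is a lattice
polytope $\Delta\subseteq\Lambda_{\tau',\RR}$, up to translation, whose
normal fan is refined by $\check\Sigma_{\tau'}$. It has a face
$\Delta^e$, which is an inner polytope at $\tau$.

We write $\ell$ for lattice length and $\ell_h(\Delta)=\ell(\Delta^h)$.
Each edge $\omega$ has a primitive vector $d_\omega$, pointing from its
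vertex $v^+$ to its vertex $v^-$. A family
$(\ell_h)\in\NN^{\sE(\tau)}$ comes from an inner polytope, necessarily
unique, if and only if
\begin{equation}\label{closing}
\sum_h\epsilon(h)\,\ell_h\,d_\omega=0
\end{equation}
around each two-dimensional face of $\tau$, see \cite[\S2]{Al}. Here the
signs $\epsilon(h)$ orient the boundary of that face.

By positivity, the monodromy is recorded by outer polytopes $\cD(\omega)$
and inner polytopes $\Delta(\rho)$ \cite[Definition~1.58,
Remark~1.59]{GS06}. Let $p_\omega(g)$ be the vertex of $\cD(\omega)$
belonging to $g\in\sM(\omega)$. Then the monodromy along the loop through
$v^+,\sigma_1,v^-,\sigma_2$ is
\[
m\longmapsto m+\langle n_\omega^{g_1g_2},m\rangle d_\omega,\qquad
n_\omega^{g_1g_2}=p_\omega(g_2)-p_\omega(g_1).
\]
For $e:\omega\to\rho$, the segments $\cD(\omega)^e$ and $\Delta(\rho)^e$
have the same length $\kappa_e$.

Fix $g_\tau\in\sM(\tau)$ for each $\tau$. We always place an outer
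polytope so that its vertex belonging to $g_\tau$ is the origin. For a
$k$-algebra $S$, let $\Pol(\cD)(S)$ be the set of $f\in S[N_\tau]$
supported on $\cD$, with invertible coefficients at the vertices and with
constant term $1$.

\begin{lemma}\label{factor}
Let $P_1,P_2$ be outer polytopes at $\tau$ and let $L$ be a field.
\begin{enumerate}
\item Each element of $\Pol(P_1)(L)$ is uniquely a product of irreducible
elements of $L[N_\tau]$, each lying in $\Pol(P)(L)$ for some outer
polytope $P$.
\item Let $O$ be a valuation ring of $L$. If $f_1\in\Pol(P_1)(L)$,
$f_2\in\Pol(P_2)(L)$ and $f_1f_2\in\Pol(P_1+P_2)(O)$, then
$f_1\in\Pol(P_1)(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $L[N_\tau]$ is factorial, Newton polytopes add under
multiplication, and a Minkowski summand of an outer polytope is outer.

(2) The Gauss valuations of $f_1$ and $f_2$ are at most $0$, because of
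the constant terms. Their sum is $0$, so both polynomials have
coefficients in $O$. Each vertex coefficient of $f_1$ divides a vertex
coefficient of $f_1f_2$, and hence is a unit.
\end{proof}

\subsection{The parameter space}

An element $t$ of the group $\PM(\tau)$ of \cite[Definition~2.24]{GS06}
is a family $t_u\in\Lambda_v\otimes\Gm$, indexed by $u\in\sV(\tau)$, with
the following property. After parallel transport into $\sigma$ along
$g\in\sM(\tau)$, the values at the ends $u^\pm$ of an edge
$h\in\sE(\tau)$ satisfy
\[
t_{u^-}/t_{u^+}=d_\omega\otimes\D(t,h,g)
\]
for a scalar $\D(t,h,g)$. If this holds for one $g$, it holds for all.
The $t_u$ restrict to a single character of $N_\tau$, so $t$ acts on
Laurent polynomials by $t\cdot z^p=t(p)z^p$. The formula for the
monodromy gives \cite[Remark~3.26]{GS06}
\begin{equation}\label{Dchange}
\D(t,h,g_2)=\D(t,h,g_1)\;t\big(p_\omega(g_2h)-p_\omega(g_1h)\big).
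\end{equation}
All this makes sense with any abelian group in place of $\Gm$.

Open gluing data consist of $s_e\in\PM(\tau)$ for $e:\tau\to\tau'$, with
$s_{e'e}=s_{e'}|_\tau\, s_e$. We call $s$ \emph{based} if $s_{g_\tau}=1$
for all $\tau$. For $g\in\sM(\omega)$ put $D_g=\D(s_g,\id,g)$. Given
$e:\tau\to\tau'$, define
\[
r_e:\Pol(\cD)\longrightarrow\Pol(\cD^e)
\]
as follows: keep the terms on the face $\cD^e$, apply $s_e$, and divide
by the term at the vertex belonging to $g_{\tau'}e$. These maps are
multiplicative, and $r_{e'e}=r_{e'}r_e$.

\begin{definition}\label{defR}
Let $R$ be the affine variety of based open gluing data $s$ together with
polynomials $f_\omega\in\Pol(\cD(\omega))$, one for each edge, such that:
\begin{enumerate}
\item[(R1)] The coefficient of $f_\omega$ at $p_\omega(g)$ is $D_g^{-1}$,
for all $g\in\sM(\omega)$.
\item[(R2)] For each two-dimensional $\tau$ and each
$\nu\in\Lambda_\tau^*$,
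\[
\prod_{h\in\sE(\tau)}(r_hf_\omega)^{\epsilon(h)\langle\nu,d_\omega\rangle}=1.
\]
\end{enumerate}
Let $G=\prod_\sigma\Lambda_\sigma\otimes\Gm$. For $t=(t_\sigma)\in G$,
let $t_\tau\in\PM(\tau)$ be the restriction of $t_\sigma$ along
$g_\tau:\tau\to\sigma$. The torus $G$ acts on $R$ by
$s_e\mapsto t_\tau^{-1}s_e\,t_{\tau'}|_\tau$ and
$f_\omega\mapsto t_\omega\cdot f_\omega$.
\end{definition}

\begin{proposition}\label{dictionary}
The set $\foM(B,\P)$ is the set of $G$-orbits in $R(k)$. All orbits have
the same dimension $d_0$.
\end{proposition}

\begin{proof}
By \cite[Theorem~4.14, Corollary~4.15, \S4.4]{GS06}, positive log
Calabi-Yau spaces are the spaces $X_0(B,\P,s)$ with a positive normalized
log structure. Modifying $s$ by the coboundary of $(s_{g_\tau})_\tau$
does not change the gluing maps, so we may assume that $s$ is based.

By \cite[Theorems~3.22 and 3.27]{GS06}, such a log structure is a family
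of functions $f_g\in k[K_g^\vee\cap N_\omega]$ with constant term $1$,
indexed by all $g:\omega\to\sigma$ and subject to two conditions. To
state the first, let $g_1,g_2\in\sM(\omega)$. Write $g_1=e_1h$ and
$g_2=e_2h$ with $K_h=K_{g_1}\cap K_{g_2}$, and put $p=n_\omega^{g_1g_2}$.
Then
\[
(s_{e_2}s_{e_1}^{-1})|_\omega\cdot f_{g_1}
=\frac{\D(s_{e_1},h,e_1)}{\D(s_{e_2},h,e_2)}\,s_{e_2}(p)\,z^pf_{g_2}.
\]
The cocycle condition gives $D_{g_1}=\D(s_{e_1},h,e_1)\D(s_h,\id,g_1)$,
and likewise for $g_2$. Applying \eqref{Dchange} to $s_h$, we find that
the constant on the right is $D_{g_1}D_{g_2}^{-1}s_{g_2}(p)$. Also
$(s_{e_2}s_{e_1}^{-1})|_\omega=s_{g_2}s_{g_1}^{-1}$. So the first
condition says that
\begin{equation}\label{fomega}
f_\omega:=D_g^{-1}z^{p_\omega(g)}\,(s_g^{-1}\cdot f_g)
\end{equation}
is independent of $g$. Since
$\cD(\omega)=\bigcap_g(p_\omega(g)+K_g^\vee)$, the $f_g$ are regular with
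constant term $1$ exactly when $f_\omega$ lies in $\Pol(\cD(\omega))$ and
satisfies (R1).

The second condition concerns $g:\tau\to\sigma$ with $\dim\tau=2$. It is
the equation in (R2), with $r_hf_\omega$ replaced by the restriction of
$f_{gh}$ to the stratum of $\tau$. This restriction is obtained from
$r_hf_\omega$ by applying $s_g$ and dividing by the term at the vertex
belonging to $g$. That operation is multiplicative and injective, so the
second condition is (R2).

By \cite[Proposition~4.30]{GS06} and its proof, the isomorphisms
preserving $B$ between normalized structures come from families
$t_\tau\in\PM(\tau)$ with $t_\sigma\in\Lambda_\sigma\otimes\Gm$. They act
by $t_\sigma$ on the chart $V(\sigma)$. Pulling back replaces $s_e$ by
$t_\tau^{-1}s_et_{\tau'}|_\tau$ and $f_g$ by $t_\sigma\cdot f_g$. The
gluing data stay based exactly when $t_\tau=t_\sigma|_\tau$ along
$g_\tau$. As $f_\omega=f_{g_\omega}$, this is the action of $G$.

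The stabilizer $G_0$ of $s$ is defined by $t_\tau=t_{\tau'}|_\tau$ for
all $e$, so it does not depend on $s$. For $t\in G_0$ we have
$\D(t_\omega,\id,g)=1$ for all $g$. By \eqref{Dchange}, $t_\omega$ is
then trivial on the vertices of $\cD(\omega)$. Hence the identity
component of $G_0$ is trivial on all lattice points of $\cD(\omega)$, and
it acts trivially on $R$. So every orbit has dimension $\dim G/G_0$.
\end{proof}

In particular all orbits are closed. From now on we regard
$\foM=\foM(B,\P)$ as the affine variety $\Spec k[R]^G$.

\section{Decompositions of the monodromy}

\subsection{The type of a log Calabi-Yau space}

\begin{definition}\label{decomposition}
A \emph{decomposition} $\F$ consists of the following data.
\begin{itemize}
\item For each $\tau\in\P$, a finite set $I_\tau$.
\item For each $i\in I_\tau$, an inner polytope $\Delta_i$ and an outer
polytope $\cD_i$ at $\tau$, neither of them a point.
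\item For each $e:\tau\to\tau'$, a matrix
$m^e\in\NN^{I_\tau\times I_{\tau'}}$, with $m^{\id}=1$ and
$m^{e'e}=m^em^{e'}$.
\end{itemize}
We require:
\begin{enumerate}
\item[(D1)] $\cD_i^e=\sum_jm^e_{ij}\cD_j$ and
$\Delta_j^e=\sum_im^e_{ij}\Delta_i$, for all $e$.
\item[(D2)] $\sum_{i,j}m^e_{ij}\,\ell(\Delta_i)\,\ell(\cD_j)=\kappa_e$,
for all $e:\omega\to\rho$.
\end{enumerate}
We call $\F$ \emph{admissible} if in addition:
\begin{enumerate}
\item[(D3)] Whenever the face $\cD_i^e$ is all of $\cD_i$, we have
$\sum_jm_{ij}^e=1$.
\end{enumerate}
A \emph{coarsening} $\phi:\F\to\F'$ is a family of matrices
$\mu^\tau\in\NN^{I'_\tau\times I_\tau}$ with
\[
\cD_{i'}=\sum_i\mu^\tau_{i'i}\cD_i,\qquad
\Delta_i=\sum_{i'}\mu^\tau_{i'i}\Delta_{i'},\qquad
\mu^\tau m^e=m'^{\,e}\mu^{\tau'}.
\]
It is an \emph{isomorphism} if all $\mu^\tau$ are permutation matrices.
\end{definition}

Note that $I_v=I_\sigma=\emptyset$. We denote the vertices of $\cD_i$ by
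$p_i(g)$, for $g\in\sM(\tau)$, and those of $\Delta_i$ by $q_i(u)$, for
$u\in\sV(\tau)$. An outer polytope is determined by its edge lengths, so
(D2) says that $\cD(\omega)=\sum_{i\in I_\omega}\ell(\Delta_i)\cD_i$.
Passing to faces, we obtain
\begin{equation}\label{sum}
\cD(\omega)^h=\sum_{i\in I_\tau}\ell_h(\Delta_i)\,\cD_i
\qquad\text{for all }h\in\sE(\tau).
\end{equation}
This bounds the size of $I_\tau$ and all the polytopes, and then (D1)
bounds the matrices. So there are finitely many decompositions up to
isomorphism.

\begin{definition}
Let $Y_\F$ be the affine variety of based open gluing data $s$ together
with $f_i\in\Pol(\cD_i)$, for all $\tau$ and $i\in I_\tau$, such that
\begin{equation}\label{matching}
r_ef_i=\prod_jf_j^{m^e_{ij}}\qquad\text{for all $e$ and $i$,}
\end{equation}
and such that the polynomials
$f_\omega:=\prod_{i\in I_\omega}f_i^{\ell(\Delta_i)}$ satisfy (R1). The
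group $G$ acts on $s$ as before, and by $f_i\mapsto t_\tau\cdot f_i$.
\end{definition}

From \eqref{matching} and (D1) we get
\begin{equation}\label{product}
r_hf_\omega=\prod_{i\in I_\tau}f_i^{\ell_h(\Delta_i)}
\qquad\text{for all }h\in\sE(\tau).
\end{equation}
By \eqref{closing} this implies (R2). So there is a $G$-equivariant
morphism $\pi:Y_\F\to R$. Every $f_i$ occurs in \eqref{product} for some
$h$. By Lemma~\ref{factor}(2) the affine morphism $\pi$ is therefore
proper, and hence \emph{finite}. A coarsening induces a finite morphism
$\phi:Y_\F\to Y_{\F'}$ over $R$, given by
$f_{i'}=\prod_if_i^{\mu^\tau_{i'i}}$.

\begin{lemma}\label{type}
Let $L\supseteq k$ be any field and let $x\in R(L)$.
\begin{enumerate}
\item There are an admissible decomposition $\F(x)$ and a point
$y\in Y_{\F(x)}(L)$ over $x$ such that, for each $\tau$, the $f_i$ with
$i\in I_\tau$ are distinct and irreducible over $L$.
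\item If $y'\in Y_{\F'}(L)$ lies over $x$, there is a unique coarsening
$\F(x)\to\F'$ taking $y$ to $y'$. It is an isomorphism if the polynomials
of $y'$ are also distinct and irreducible for each $\tau$.
\end{enumerate}
\end{lemma}

We call $\F(x)$ the \emph{type} of $x$.

\begin{proof}
(1) Let $f_i$, $i\in I_\tau$, be the distinct irreducible factors of the
polynomials $r_hf_\omega$ with $h\in\sE(\tau)$. Let $\cD_i$ be the Newton
polytope of $f_i$, and let $\ell_h(i)$ be its exponent in $r_hf_\omega$.
For $e:\tau\to\tau'$, the polynomial $r_ef_i$ divides some
$r_{eh}f_\omega$. So \eqref{matching} defines matrices $m^e$. By unique
factorization they are functorial, and
\[
\ell_{eh}(j)=\sum_im^e_{ij}\,\ell_h(i).
\]
If $\dim\tau=2$, then (R2) shows that the $\ell_h(i)$ satisfy
\eqref{closing}. By the last formula the same holds around the
two-dimensional faces of any cell. So the $\ell_h(i)$ are the edge
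lengths of an inner polytope $\Delta_i$, and the last formula is the
second half of (D1). Taking Newton polytopes gives the first half, and
also (D2).

If $\cD_i^e=\cD_i$, then $r_ef_i$ is a unit times $s_e\cdot f_i$. It is
irreducible in $L[N_\tau]$, and hence in $L[N_{\tau'}]$. This proves
(D3).

(2) By \eqref{product}, each polynomial of $y'$ divides some
$r_hf_\omega$. So $f_{i'}=\prod_if_i^{\mu^\tau_{i'i}}$ with unique
exponents. The three identities of a coarsening follow by taking Newton
polytopes, by comparing exponents in \eqref{product}, and by applying
$r_e$. The second identity shows that every $f_i$ occurs in some
$f_{i'}$, which gives the last assertion.
\end{proof}

\subsection{The sheaf of a decomposition}

\begin{construction}\label{sheaf}
Let $\F$ be a decomposition and $A$ an abelian group, written
multiplicatively. Consider the pairs $(t,a)$, where $t\in\PM(\tau)$ has
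coefficients in $A$ and $a=(a_i:\sM(\tau)\to A)_{i\in I_\tau}$, such
that:
\begin{enumerate}
\item[(i)] $\D(t,h,g)=\prod_ia_i(g)^{\ell_h(\Delta_i)}$ for all $h$ and
$g$.
\item[(ii)] $a_i(g)\,t(p_i(g))^{-1}$ is independent of $g$, for each $i$.
\end{enumerate}
Formulae \eqref{Dchange} and \eqref{sum} show:
\begin{equation}\label{indep}
\text{Given (ii), the quotient of the two sides of (i) is independent of
$g$.}
\end{equation}
For a single $g$, condition (i) says that
$t_u\cdot\prod_i(q_i(u)\otimes a_i(g))^{-1}\in\Lambda_\sigma\otimes A$ is
independent of $u$. So the values $t_u$ and $a_i(g)$, for one $u$ and one
$g$, can be chosen freely and determine $(t,a)$. Hence the pairs form a
group $\Lambda_\F(\tau)\otimes A$, where $\Lambda_\F(\tau)$ is a lattice
of rank $n+|I_\tau|$.

For $e:\tau\to\tau'$, define the restriction of a pair $(t,a)$ at $\tau'$
to be the pair $(t|_\tau,a')$ at $\tau$ with
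\[
a'_i(ge)=\prod_ja_j(g)^{m^e_{ij}}\qquad\text{for }g\in\sM(\tau').
\]
By the first half of (D1), these values extend uniquely to functions
satisfying (ii). By the second half, (i) holds at the elements $ge$, and
so everywhere by \eqref{indep}.

We thus have a contravariant functor on $\Cat(\P)$. It defines a
constructible sheaf $\Lambda_\F$ on $B$, with stalk $\Lambda_\F(\tau_0)$
along the interior of the barycentric simplex
$\tau_0\to\dots\to\tau_r$. Near the vertices of $\P$ this sheaf is
$\Lambda$. Open stars of simplices are acyclic for such a sheaf, so its
cohomology is the \v Cech cohomology of the cover $\{W_\tau\}$ by the
open stars of the barycentres. We put
\[
\TT_\F=H^1(B,\Lambda_\F\otimes k^\times).
\]
\end{construction}

Let $A_\F$ be the diagonalizable group of \v Cech $1$-cocycles
$(s_e,a_e)_e$ of $\Lambda_\F\otimes\Gm$ that are trivial at all $g_\tau$.
Any cocycle can be moved into $A_\F$ by the $0$-cochain formed by its
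values at the $g_\tau$. The $0$-cochains that preserve $A_\F$ are those
obtained from their values on the maximal cells by restriction along the
$g_\tau$. They form the group $G$. Hence there is an exact sequence
\begin{equation}\label{AG}
1\longrightarrow H^0(B,\Lambda_\F\otimes k^\times)\longrightarrow G(k)
\longrightarrow A_\F(k)\longrightarrow\TT_\F\longrightarrow1.
\end{equation}

The next lemma identifies $A_\F$ with the possible vertex coefficients of
the $f_i$.

\begin{lemma}\label{vertex}
Setting $c_i(g)=a_{g,i}(g)^{-1}$ identifies $A_\F$ with the group of
pairs $(s,c)$ of based open gluing data and functions
$c_i:\sM(\tau)\to\Gm$, $i\in I_\tau$, such that $c_i(g_\tau)=1$ and:
\begin{enumerate}
\item[(V1)] For $e:\tau\to\tau'$, the expression
$c_i(ge)\,s_e(p_i(ge))\prod_jc_j(g)^{-m^e_{ij}}$ is independent of
$g\in\sM(\tau')$.
\item[(V2)] $D_g\prod_{i\in I_\omega}c_i(g)^{\ell(\Delta_i)}=1$ for all
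$g\in\sM(\omega)$.
\end{enumerate}
An element $t\in G$ multiplies $c_i(g)$ by $t_\tau(p_i(g))$.
\end{lemma}

\begin{proof}
The cocycle condition for $e$ and $g$ gives
\begin{equation}\label{afromc}
a_{e,i}(ge)=c_i(ge)^{-1}\prod_jc_j(g)^{m^e_{ij}}.
\end{equation}
So (V1) follows from (ii), while (V2) is a case of (i).

Conversely, let $(s,c)$ be given. By (V1), formula \eqref{afromc} extends
uniquely to functions $a_{e,i}$ satisfying (ii) with respect to $s_e$.
To check (i), put
\[
E(h,g)=\D(s_g,h,g)\prod_{i\in I_\tau}c_i(g)^{\ell_h(\Delta_i)}
\qquad\text{for }h\in\sE(\tau),\ g\in\sM(\tau).
\]
For $e:\tau\to\tau'$ and $g\in\sM(\tau')$, the cocycle condition for $s$
and (D1) give
\begin{equation}\label{Equot}
\frac{E(h,ge)}{E(eh,g)}
=\frac{\D(s_e,h,ge)}{\prod_ia_{e,i}(ge)^{\ell_h(\Delta_i)}}.
\end{equation}
The right-hand side is independent of $g$ by \eqref{indep}. First take
$\tau=\omega$ and $h=\id$. Then $E(\id,ge)=1$ by (V2), so $E(e,g)$ is
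independent of $g$. It equals $1$ at $g=g_{\tau'}$. Thus $E$ is
identically $1$, and \eqref{Equot} and \eqref{indep} prove (i). The
cocycle condition for the $a_e$ holds at the arguments $ge'e$ by
\eqref{afromc}, and hence everywhere by (ii). The formula for the action
of $G$ also follows from (ii).
\end{proof}

\subsection{Interior coefficients}

Now let $\F$ be admissible. We define a finite graph $\Theta_\F$. Its
vertices are the pairs $(i,p)$, where $p$ is a lattice point in the
relative interior of $\cD_i$. Suppose that $e:\tau\to\tau'$ is not an
identity and that $\cD_i^e=\cD_i$. By (D3) there is a unique $j$ with
$m^e_{ij}\ne0$, and $\cD_j=\cD_i-p_i(g_{\tau'}e)$. For each such $e$ we
draw an edge from $(i,p)$ to $(j,p')$, where $p'=p-p_i(g_{\tau'}e)$.

An element $\alpha=(s,c)\in A_\F$ defines a local system $\shL_\alpha$ of
rank one on $\Theta_\F$. Its sections are the families of scalars
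$\xi=(\xi_{i,p})$ satisfying
\begin{equation}\label{transport}
\xi_{j,p'}=s_e(p')\,c_i(g_{\tau'}e)^{-1}\,\xi_{i,p}
\end{equation}
along each edge. An element $t\in G$ multiplies the factor in
\eqref{transport} by $t_{\tau'}(p')/t_\tau(p)$. So the holonomy around a
loop is a character of $\TT_\F$, and up to isomorphism $\shL_\alpha$
depends only on the class of $\alpha$ in $\TT_\F$.

\begin{proposition}\label{structure}
Let $\F$ be admissible. For a point of $Y_\F$, let $c_i(g)$ be the
coefficient of $f_i$ at $p_i(g)$, and $\xi_{i,p}$ its coefficient at $p$.
This defines an isomorphism
\[
Y_\F\ \cong\ \{(\alpha,\xi)\mid \alpha\in A_\F,\
\xi\in H^0(\Theta_\F,\shL_\alpha)\}.
\]
\end{proposition}

\begin{proof}
We show that the map is bijective on solutions in any $k$-algebra. It is
well defined: vertex coefficients in \eqref{matching} give (V1), interior
coefficients give \eqref{transport}, and (R1) is (V2).

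Let $(\alpha,\xi)$ be given. We show by induction on $d$ that there are
unique $f_i$, for all $i$ with $\dim\cD_i\le d$, which have the given
coefficients and satisfy \eqref{matching}. For $d=0$ there is nothing to
prove. Let $\dim\cD_i=d>0$.

\emph{Step 1.} Suppose that $\cD_i^e$ is a proper face. Then the $f_j$
with $m^e_{ij}\neq0$ are already known. Equation \eqref{matching} holds
for $e$, with the correct vertex coefficients, exactly when the part of
$f_i$ on this face is
\[
F_e=c_i(g_{\tau'}e)\,z^{p_i(g_{\tau'}e)}\,
\Big(s_e^{-1}\cdot\prod_jf_j^{m^e_{ij}}\Big).
\]
Indeed, by (V1) the coefficient of $F_e$ at $p_i(ge)$ is $c_i(ge)$ for
every $g$. For $e':\tau'\to\tau''$, the part of $F_e$ on the face
$\cD_i^{e'e}$ is $F_{e'e}$. This is because the two have the same vertex
coefficients, and the same image under $r_{e'e}=r_{e'}r_e$ by
\eqref{matching} for the $f_j$.

\emph{Step 2.} Let $\Phi$ be a proper face of $\cD_i$. We have
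$\cD_i^e=\Phi$ exactly when the relative interior of $K_e$ lies in the
relative interior of the normal cone of $\Phi$. The latter set is
connected, so any two such cones $K_e$ are linked by a chain of face
relations among such cones. By Step~1, $F_e$ depends only on $\Phi$. Call
it $F_\Phi$.

If $\Phi'\subseteq\Phi=\cD_i^e$, then $K_e$ lies in the normal cone of
$\Phi'$. It is therefore a face of a cone $K_{e'e}$ with
$\cD_i^{e'e}=\Phi'$. So $F_{\Phi'}$ is the part of $F_\Phi$ on $\Phi'$.
Thus the $F_\Phi$ consistently prescribe all coefficients on the boundary
of $\cD_i$. Together with the $\xi_{i,p}$ they define $f_i$, and there
was no other choice.

\emph{Step 3.} It remains to check \eqref{matching} when
$\cD_i^e=\cD_i$. By (D3) it reads $r_ef_i=f_j$, and $f_j$ has just been
constructed as well. The vertex coefficients agree by (V1), and the
interior coefficients agree by \eqref{transport}. If $\cD_j^{e'}$ is a
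proper face, then
\[
r_{e'}r_ef_i=\prod_lf_l^{m^{e'e}_{il}}=\prod_lf_l^{m^{e'}_{jl}}
=r_{e'}f_j
\]
by Steps~1 and~2. So the two polynomials agree on that face.
\end{proof}

\begin{definition}
For a connected component $\theta$ of $\Theta_\F$, let
$\TT^\theta\subseteq\TT_\F$ be the subgroup on which the local system has
trivial holonomy along $\theta$. As in the theory of toric arrangements,
a \emph{layer} of $\F$ is a connected component $C$ of an intersection of
some of the $\TT^\theta$. The empty intersection $\TT_\F$ is allowed. Put
\[
J(C)=\{\theta\mid C\subseteq\TT^\theta\},\qquad d(C)=\dim C+|J(C)|.
\]
Let $Y_C\subseteq Y_\F$ be the set of $(\alpha,\xi)$ such that $\alpha$
lies over $C$ and $\xi$ is supported on $J(C)$.
\end{definition}

\begin{corollary}\label{layers}
The $Y_C$ are the distinct irreducible components of $Y_\F$. They are
smooth of dimension $d(C)+d_0$, and
\[
Y_C/G\cong\Gm^{\dim C}\times(\AA^{J(C)}/\Gamma)
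\]
for a finite diagonalizable group scheme $\Gamma$ acting diagonally.
\end{corollary}

\begin{proof}
Since $G$ is connected, the preimage $\tilde C\subseteq A_\F$ of $C$ is a
coset of a torus. Evaluating $\xi$ at one vertex of each $\theta\in J(C)$
gives $Y_C\cong\tilde C\times\AA^{J(C)}$. If $\xi$ is non-zero on
$\theta$, the holonomy along $\theta$ is trivial, so the $Y_C$ cover
$Y_\F$. If $Y_C\subseteq Y_{C'}$, then $C\subseteq C'$ and
$J(C)\subseteq J(C')$. As $C$ is a component of
$\bigcap_{\theta\in J(C)}\TT^\theta$, it follows that $C=C'$.

Since $\pi$ is finite, all $G$-orbits in $Y_\F$ have dimension $d_0$.
Applied to $\xi=0$, this shows that the image $G'$ of $G$ in $A_\F$ has
dimension $d_0$. Write $\tilde C\cong G'\times\Gm^{\dim C}$. The kernel
of $G\to G'$ acts diagonally on $\AA^{J(C)}$ with finite orbits, and
$\Gamma$ is its image.
\end{proof}

\section{The moduli space}

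\subsection{Classification}

Let $Y_\F^\circ\subseteq Y_\F$ be the locus where, for each $\tau$, the
$f_i$ with $i\in I_\tau$ are distinct and irreducible. It is open,
because the multiplication maps are finite by Lemma~\ref{factor}(2). It
may be empty. Put $\foM_\F=Y_\F/G$ and $\foM_\F^\circ=Y_\F^\circ/G$.

\begin{theorem}\label{classification}
Let $(B,\P)$ be positive. The set of positive log Calabi-Yau spaces with
dual intersection complex $(B,\P)$, up to isomorphisms preserving $B$, is
\[
\coprod_\F\ \foM^\circ_\F/\Aut(\F),
\]
where $\F$ runs through the finitely many isomorphism classes of
admissible decompositions. For each $\F$ there is a surjection
\[
\foM_\F\longrightarrow H^1(B,\Lambda_\F\otimes k^\times)
\]
with a canonical section. Its fibre over $\gamma$ is the quotient of the
vector space $H^0(\Theta_\F,\shL_\gamma)$ by
$H^0(B,\Lambda_\F\otimes k^\times)$, which acts through a finite group.
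\end{theorem}

\begin{proof}
By Lemma~\ref{type} with $L=k$, the points of $R(k)$ whose type is
isomorphic to $\F$ form the set $Y_\F^\circ(k)/\Aut(\F)$. The actions of
$G$ and $\Aut(\F)$ commute, so the first statement follows from
Proposition~\ref{dictionary}. The second follows from
Proposition~\ref{structure} and \eqref{AG}, the section being $\xi=0$.
Finiteness of the action was seen in the proof of
Corollary~\ref{layers}.
\end{proof}

\begin{corollary}\label{existence}
The following are equivalent.
\begin{enumerate}
\item $\foM(B,\P)$ is non-empty.
\item $(B,\P)$ has an admissible decomposition.
\item $X_0(B,\P,1)$ carries a positive log Calabi-Yau structure with dual
intersection complex $(B,\P)$.
\end{enumerate}
These conditions do not depend on $k$, and they hold if $n\le3$.
\end{corollary}

\begin{proof}
Lemma~\ref{type} shows that (1) implies (2). Given (2), the point
$(\alpha,\xi)=(1,0)$ of Proposition~\ref{structure} gives (3), which
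implies (1). Condition (2) does not involve $k$.

Let $n\le3$. At each $\rho$ with $\Delta(\rho)$ not a point, take one
index, with inner polytope $\Delta(\rho)$ and outer polytope a unit
segment. If $n=3$ and $\cD(\omega)$ is not a point, write
$\cD(\omega)=lP$ with $P$ a lattice polytope and $l\in\NN$ maximal. Take
one index at $\omega$, with inner polytope of length $l$ and outer
polytope $P$, and put $m^e=\kappa_e/l$. If $P$ is a segment it has length
one, so (D3) holds.
\end{proof}

\begin{remark}
Here is how \cite[Theorem~5.4]{GS06} appears. Let $(B,\P)$ be simple. The
Newton polytope of $r_hf_\omega$ is a point or one of the elementary
simplices $\cD_i$ of \cite[Definition~1.60]{GS06}. These simplices are
distinct, and both they and the $\Delta_i$ are Minkowski indecomposable
as lattice polytopes. So all points have the same type $\F$, given by
these simplices. It has no automorphisms, $\Theta_\F$ is empty, and
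$Y_\F^\circ=Y_\F$. Hence $\foM=\TT_\F$.

Since $\cD(\tau)$ is a simplex and $k^\times$ is divisible, any functions
on the vertices of the $\cD_i$ occur as the $a_i$ of some pair $(t,a)$.
So each class in $\TT_\F$ has a representative with all $a_{e,i}(ge)=1$,
unique up to $0$-cochains with $a=1$. These representatives are the
lifted gluing data of \cite[Definition~5.1]{GS06}, and
$\TT_\F=H^1(B,\iota_*(\Lambda\otimes k^\times))$.
\end{remark}

\begin{example}\label{quintic}
For the quintic, $B$ is the boundary of the simplex spanned by the
generators of the fan of $\PP^4$ in $M=\ZZ^4$. Let $\varphi_\sigma\in
M^*$ equal $1$ on the facet $\sigma$. Let $\F$ have one index at each
$\tau$ of dimension $1$ or $2$, with inner polytope $\tau$ and outer
polytope the dual face. Condition (R2) says that $r_hf_\omega$ is
independent of $h$, so $R=Y_\F$. The graph $\Theta_\F$ consists of
$10\cdot6+10\cdot4=100$ isolated vertices.

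The assignment $t_u=m\bmod v$, $a(g)=-\varphi_\sigma(m)$ identifies $M$
with $\Lambda_\F(\tau)$ for these $\tau$. So $\Lambda_\F$ arises from the
constant sheaf $M$ in two steps. One passes to $\ker\varphi_\sigma$ at
the barycentre of each $\sigma$, and divides by $\ZZ v$ on each open
$3$-ball $W_v$. The second step does not affect $H^0$ or $H^1$. Thus the
outer terms of \eqref{AG} are the kernel and cokernel of
$(\varphi_\sigma):M\otimes k^\times\to(k^\times)^5$. In characteristic
zero we get $\foM\cong\Gm\times(\AA^{100}/\mu_5^3)$, of dimension $101$.
\end{example}

\subsection{Irreducible components}

A coarsening $\phi:\F\to\F'$ of admissible decompositions induces a
homomorphism $\TT_\F\to\TT_{\F'}$, by
$c_{i'}=\prod_ic_i^{\mu^\tau_{i'i}}$. For a layer $C$ of $\F$, let
$\phi_*C$ be the smallest layer of $\F'$ containing its image. Then
\begin{equation}\label{push}
\phi(Y_C)\subseteq Y_{\phi_*C}.
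\end{equation}
Indeed, let $\theta'\notin J(\phi_*C)$. At the image of a general point
of $Y_C$ the holonomy along $\theta'$ is non-trivial, so the coefficients
on $\theta'$ vanish on all of $\phi(Y_C)$. Since $\phi$ is finite,
\eqref{push} gives $d(C)\le d(\phi_*C)$.

Consider the layers of all admissible decompositions. Let $\sim$ be the
equivalence relation generated by $C\sim\phi_*C$ whenever
$d(C)=d(\phi_*C)$. We call an equivalence class \emph{maximal} if
$d(C)=d(\phi_*C)$ for all its members $C$ and all $\phi$. These notions
involve only lattice polytopes and homomorphisms of diagonalizable
groups.

\begin{theorem}\label{components}
Let $(B,\P)$ be positive.
\begin{enumerate}
\item The irreducible components of $\foM(B,\P)$ correspond bijectively
to the maximal classes of layers. The component belonging to $C$ is the
image of $Y_C$, and it has dimension $d(C)$.
\item Each maximal class contains a layer $C$ such that the normalization
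of the corresponding component is
\[
Y_C/G\cong\Gm^{\dim C}\times(\AA^{J(C)}/\Gamma),
\]
with $\Gamma$ a finite diagonalizable group scheme acting diagonally.
\end{enumerate}
\end{theorem}

\begin{proof}
As $G$ is connected and its orbits are closed, the components of $\foM$
correspond to those of $R$.

(1) The sets $R_C=\pi(Y_C)$ are closed and irreducible of dimension
$d(C)+d_0$. They cover $R$ by Lemma~\ref{type}, so the components of $R$
are the maximal ones among them. By \eqref{push} we have
$R_C\subseteq R_{\phi_*C}$. Hence $R_C$ depends only on the class of $C$,
and it is not a component unless that class is maximal. It remains to
prove: if the class of $C$ is maximal and $R_C\subseteq R_{C'}$, then
$C'\sim C$.

Let $x\in R(L)$ be a generic point of $R_C$, with $L$ algebraically
closed. Let $y''\in Y_{\F(x)}(L)$ be given by Lemma~\ref{type}(1), and
choose a component $Y_{C''}$ containing it. Lift $x$ to $y\in Y_C(L)$.
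Since $\pi$ is finite, $y$ is generic in $Y_C$. By Lemma~\ref{type}(2)
there is a coarsening $\phi$ with $\phi(y'')=y$. Then
\[
Y_C\subseteq\phi(Y_{C''})\subseteq Y_{\phi_*C''},
\]
and Corollary~\ref{layers} forces equality. So $C''\sim C$, and $y''$ is
generic in $Y_{C''}$.

Now lift $x$ to $y'\in Y_{C'}(L)$, and choose a coarsening $\phi'$ with
$\phi'(y'')=y'$. Then $\phi'(Y_{C''})\subseteq Y_{C'}$. By maximality
$d(\phi'_*C'')=d(C'')$, so $\phi'(Y_{C''})=Y_{\phi'_*C''}$. Hence
$C'=\phi'_*C''\sim C$.

(2) Let $R_1$ be a component of $R$. This time let $L$ be its function
field, \emph{not} the algebraic closure, and let $x\in R(L)$ be the
generic point. Lemma~\ref{type} lifts $x$ to an $L$-point $y$ of some
component $Y_C$ of $Y_{\F(x)}$. Then $R_1\subseteq R_C$, so $R_1=R_C$.
The map $Y_C\to R_1$ is finite, and $y$ is a rational section of it. So
it is birational. As $Y_C$ is smooth, it is the normalization.

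The induced map $Y_C/G\to R_1/G$ is finite, and its source is normal. It
is an isomorphism over the image of the normal locus of $R_1$, which is
open because all orbits are closed. Finally, $R_1/G$ is the component of
$\foM$ in question, since taking $G$-invariants is exact. Now apply
Corollary~\ref{layers}.
\end{proof}

\section{Decompositions and mirror symmetry}

A discrete Legendre transform $(\check B,\check\P)$ reverses the arrows
of $\Cat(\P)$, interchanges $\Lambda$ with $\check\Lambda$ and
$\Sigma_\tau$ with $\check\Sigma_\tau$, and preserves the numbers
$\kappa_e$. See \cite[Proposition~1.50]{GS06} and the proof of
\cite[Proposition~1.55]{GS06}. Conditions (D1) and (D2) are symmetric. So
by interchanging $\Delta_i$ with $\cD_i$ and transposing the matrices, we
turn a decomposition $\F$ on $B$ into a decomposition $\check\F$ on
$\check B$. Condition (D3) is not symmetric.

\subsection{The logarithmic Picard group}

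The dual of Construction~\ref{sheaf} needs no polarization. Let
$\check\Lambda_\F(\tau)$ be the group of pairs $(\nu,b)$, with
$\nu=(\nu_g\in\check\Lambda_\sigma)_{g\in\sM(\tau)}$ and
$b=(b_i:\sV(\tau)\to\ZZ)_{i\in I_\tau}$, such that:
\begin{enumerate}
\item[(i$'$)] For each $u:v\to\tau$, the element
$\nu_g-\sum_ib_i(u)p_i(g)$, transported to $\check\Lambda_v$ along $gu$,
is independent of $g$.
\item[(ii$'$)] $b_i(u)-\langle\nu_g,q_i(u)\rangle$ is independent of $u$,
for each $i$.
\end{enumerate}
For $e:\tau\to\tau'$, map $(\nu,b)$ to the pair with $\nu'_g=\nu_{ge}$
and $b'_j(eu)=\sum_im^e_{ij}b_i(u)$. This gives a sheaf
$\check\Lambda_\F$ with stalk $\check\Lambda_\F(\tau_r)$ along
$\tau_0\to\dots\to\tau_r$. If there is a Legendre transform, then
$\check\Lambda_\F=\Lambda_{\check\F}$ by definition.

\begin{theorem}\label{picard}
Let $X$ be any positive log Calabi-Yau space with dual intersection
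complex $(B,\P)$. Let $\F$ be its type and $Z$ its minimal log-singular
set. Then there is an exact sequence
\[
H^1(B,k^\times\times\ZZ)\to H^1(X\setminus Z,\M_X^\gp)\to
H^1(B,\check\Lambda_\F)\to H^2(B,k^\times\times\ZZ).
\]
In particular, the middle map is an isomorphism if $B$ is an integral
homology sphere of dimension at least three.
\end{theorem}

\begin{proof}
Let $\M_\tau$ be the pull-back of the log structure to the complement of
the preimage of $Z$ in $X_\tau$, and let $\Gamma_\tau$ be the group of
global sections of $\M_\tau^\gp$. We use \cite[Lemma~5.13]{GS06}, which
does not assume simplicity. It states that $H^1(X\setminus Z,\M_X^\gp)$
is the first cohomology of the barycentric complex with terms
$\bigoplus_{\tau_0\to\dots\to\tau_r}\Gamma_{\tau_r}$. It also provides
split exact sequences
\[
0\to\M^\gp_{(X_\tau,D_\tau)}\to\M_\tau^\gp\to\Lambda_\tau^*\oplus\ZZ\to0,
\]
where $D_\tau$ is the toric boundary. The last term is the group of
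integral affine functions on $\tau$. The section $\varrho$ coming from
the log point maps to the function $1$. It therefore suffices to find
isomorphisms
$\Gamma_\tau/(k^\times\times\varrho^\ZZ)\cong\check\Lambda_\F(\tau)$
compatible with restriction. We write $\equiv$ for equality modulo
$k^\times\times\varrho^\ZZ$.

By \eqref{fomega} and \eqref{product}, $Z$ meets the big torus of
$X_\tau$ in the union of the divisors $f_i=0$, $i\in I_\tau$. So the
global sections of $\M^\gp_{(X_\tau,D_\tau)}$ are generated by constants,
monomials and the $f_i$. For $u:v\to\tau$ and $\nu\in\check\Lambda_v$,
let $z_u^\nu\in\Gamma_\tau$ be the restriction of the monomial $z^\nu$ on
$X_v$. It maps to an affine function with slope $\nu|_{\Lambda_\tau}$,
and $z_u^\nu\equiv z^\nu$ if $\nu\in N_\tau$. Hence for each $u$, every
$\lambda\in\Gamma_\tau$ has a unique expression
\begin{equation}\label{lambda}
\lambda\equiv z_u^{\nu(u)}\prod_{i\in I_\tau}f_i^{b_i(u)},
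\end{equation}
and all values of $\nu(u)$ and $b_i(u)$ occur.

For $g\in\sM(\tau)$, let $\nu_g$ be the slope of the affine function on
$\sigma$ defined by $\lambda$ at the corresponding fixed point. As
$z^{-p_i(g)}f_i$ is a unit at this point,
$\nu_g=\nu(u)+\sum_ib_i(u)p_i(g)$. This proves (i$'$).

For (ii$'$) we recall the meaning of the functions $f_g$ from the proof
of \cite[Theorem~3.22]{GS06}. Locally on $V(\sigma)$ the log structure
has a chart. On the component belonging to a vertex $v$, this chart is
$\nu\mapsto\chi_v(\nu)z^\nu$ for a homomorphism $\chi_v$ into the units.
On the stratum of an edge $g:\omega\to\sigma$ one has
$\chi_{v^-}(\nu)/\chi_{v^+}(\nu)=f_g^{\langle\nu,d_\omega\rangle}$. For
an edge $h\in\sE(\tau)$ with ends $u^\pm$, it follows that
\[
z_{u^+}^\nu\equiv z_{u^-}^{\nu'}\,(r_hf_\omega)^{\langle\nu,d_\omega\rangle}
\]
for some $\nu'$. By \eqref{product} this gives
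\[
b_i(u^-)-b_i(u^+)=\ell_h(\Delta_i)\langle\nu(u^+),d_\omega\rangle
=\langle\nu_g,q_i(u^-)-q_i(u^+)\rangle,
\]
which proves (ii$'$).

So $\lambda\mapsto(\nu,b)$ maps to $\check\Lambda_\F(\tau)$. An element
of this group is determined by $\nu_g$ and the $b_i(u)$ for one $g$ and
one $u$. By \eqref{lambda} we obtain the desired isomorphism. Along
$e:\tau\to\tau'$, the section $f_i$ restricts to a monomial $z_{eu}^p$
times $\prod_jf_j^{m^e_{ij}}$, up to a constant. So the isomorphisms are
compatible with restriction.
\end{proof}

Following \cite[\S5.3]{GS06}, we may thus call
$H^1(B,\check\Lambda_\F\otimes k^\times)$ the log K\"ahler moduli space
of $X$. If $B$ is an integral homology sphere and $n\ge3$, its identity
component is $H^1(X\setminus Z,\M_X^\gp)\otimes k^\times$, by the
universal coefficient theorem. Applying Theorem~\ref{classification} to
$\check\F$ gives the following duality.

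\begin{corollary}\label{mirror}
Let $X$ be a polarized positive log Calabi-Yau space of type $\F$, and
suppose that $\check\F$ is admissible. Then the log K\"ahler moduli space
of $X$ is the canonical section of $\foM_{\check\F}$, a variety finite
over $\foM(\check B,\check\P)$. It is all of $\foM_{\check\F}$ if no
$\Delta_i$ has a lattice point in its relative interior. \qed
\end{corollary}

We show next that the hypothesis on $\check\F$ cannot be dropped.

\subsection{Positive spheres without positive log structures}

We start from the dual intersection complex of an anticanonical
hypersurface, and slide parts of the discriminant locus towards the
vertices. This is done by shearing the fan structures, as in \cite{Pr}.

\begin{construction}\label{slide}
Let $\Sigma$ be a smooth projective fan in $M_\RR$, with $M$ of rank
$n+1$ and primitive ray generators $w_a$. Let $x_a$ be the piecewise
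linear function with $x_a(w_b)=\delta_{ab}$, and put $\varphi=\sum_ax_a$.
The sphere $B=\{\varphi=3\}$ is triangulated by the cones of $\Sigma$.
Let $\P$ be obtained by cutting off all corners along $x_a=2$. Its
vertices are $v_a=3w_a$, and $v_{ab}=2w_a+w_b$ whenever $w_a,w_b$ span a
two-dimensional cone.

Choose integral piecewise linear functions $\alpha_a$ on $\Sigma$. For a
piecewise linear function $\beta$ and a maximal cone $K$, let $\beta_K$
be the linear extension of $\beta|_K$, and put $\beta^K=\beta-\beta_K$.
Define fan structures at the vertices by the maps
\begin{align*}
\Psi_{v_a}(x)&=x+\varphi^K(x)\,w_a,\\
\Psi_{v_{ab}}(x)&=x+(\varphi-\alpha_a)^K(x)\,w_a+\alpha_a^K(x)\,w_b
\end{align*}
into the hyperplane $\varphi_K=3$, where $K$ contains the vertex.

Near the vertex, each $\beta^K$ is invariant under translation by the
generators occurring in the formula. The first map is projection along
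$w_a$. The second is this projection followed by a piecewise linear shear
in the direction $w_b-w_a$. So both are local homeomorphisms, unimodular
on each maximal cell. Changing $K$ composes them with an element of
$\mathrm{GL}(M)$. Thus \cite[Construction~1.26]{GS06} applies.
\end{construction}

For an edge $\omega$ of $\P$, put
\[
\beta_\omega=\begin{cases}
\alpha_a&\text{if $\omega=[v_a,v_{ab}]$ or $\omega=[v_{ab},v_{ac}]$,}\\
\varphi-\alpha_a-\alpha_b&\text{if $\omega=[v_{ab},v_{ba}]$.}
\end{cases}
\]

\begin{lemma}\label{slidelemma}
The decomposition $\P$ is toric, and it carries a strictly convex
multi-valued integral piecewise linear function. If all $\beta_\omega$
are convex, then $(B,\P)$ is positive. In that case $\cD(\omega)$ is the
face of the Newton polytope of $\beta_\omega$ belonging to the smallest
cone of $\Sigma$ that contains $\omega$.
\end{lemma}

\begin{proof}
For each edge one checks that
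$\Psi_{v^-}-\Psi_{v^+}=\beta_\omega^K\,d_\omega$. Let
$\sigma_1\subseteq K_1$ and $\sigma_2\subseteq K_2$ contain $\omega$, and
take $K=K_1$. Both charts are the identity on $\sigma_1$, so the
monodromy is the linear part of $\Psi_{v^+}\circ\Psi_{v^-}^{-1}$ on the
image of $\sigma_2$. This is the shear along $d_\omega$ with
\[
n_\omega^{g_1g_2}=(\beta_\omega)_{K_1}-(\beta_\omega)_{K_2}.
\]
The monodromy near a cell $\tau$ is generated by these shears for the
edges of $\tau$. So it is trivial modulo $\Lambda_\tau$, and $\P$ is
toric by \cite[Proposition~1.32]{GS06}. The Newton polytope of a convex
function $\beta$ has vertices $-\beta_K$, so the formula also proves the
last two assertions.

Choose a strictly convex integral function $\eta$ on $\Sigma$ such that
all $\eta_a=\eta+x_a+\alpha_a-\varphi$ are strictly convex. Use the
function $\eta_a^K$ near $v_a$, and $\eta^K+\max(0,x_a-2)$ near $v_{ab}$.
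Where $x_a\ge2$, the latter equals
$\eta_a^K+(x_a)_K\circ\Psi_{v_{ab}}-2$. Consider the change of slope
across a cell $\rho$. It is $1$ if $\rho$ lies in a cut $x_a=2$.
Otherwise $\rho$ lies in a wall of $\Sigma$. The change of slope is then
that of $\eta_a$ if $\rho$ contains $v_a$, and that of $\eta$ if $\rho$
contains no $v_a$. In all cases it is positive, and it does not depend on
the vertex of $\rho$ used. So these functions induce a well-defined
strictly convex function on each $\Sigma_\tau$, up to linear functions.
They define a multi-valued function as in \cite[\S4.2]{GS06}.
\end{proof}

\begin{theorem}\label{counterexample}
For every $n\ge4$ there is a positive $(B,\P)$, with $B$ an $n$-sphere,
which has a discrete Legendre transform $(\check B,\check\P)$ and
satisfies
\[
\foM(B,\P)=\emptyset,\qquad \foM(\check B,\check\P)\neq\emptyset.
\]
In particular, $(B,\P)$ is not the dual intersection complex of any toric
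degeneration.
\end{theorem}

\begin{proof}
Let $T=\conv\{(0,0),(1,0),(0,1)\}$ and $U=\conv\{(0,0),(1,0)\}$. The
hexagon $\Xi=T+(-T)$ is the anticanonical polygon of the toric del Pezzo
surface $\mathrm{dP}_6$. It is also a sum of three segments, one of which
is $U$.

Let $\Sigma$ be the fan of
$\mathrm{dP}_6\times\mathbb F_2\times\PP^{n-3}$. Let $w_1$ belong to the
$(-2)$-curve of the Hirzebruch surface $\mathbb F_2$, let $w_3,w_4$
belong to its two invariant fibres, and let $w_2$ belong to a hyperplane
of $\PP^{n-3}$. Let $\alpha_3$ and $\alpha_4$ be the convex functions
with Newton polytopes $T$ and $U$, and put $\alpha_a=0$ otherwise. Both
$\varphi-\alpha_3$ and $\varphi-\alpha_4$ are convex, and no cone
contains both $w_3$ and $w_4$. So all $\beta_\omega$ are convex, and
Lemma~\ref{slidelemma} applies.

\emph{Step 1: $\foM(B,\P)$ is empty.} Let $\omega=[v_{12},v_{21}]$. The
canonical class has degree zero on the $(-2)$-curve. Hence
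$\cD(\omega)=\Xi\times\{\mathrm{pt}\}\times P$, with $P$ a simplex of
dimension $n-4$.

Suppose that $R(k)$ has a point. For $c=3,4$, consider the hexagonal cell
with vertices
\[
v_{12},\ v_{21},\ v_{2c},\ v_{c2},\ v_{c1},\ v_{1c},
\]
and let $r$ denote restriction from an edge to this cell. The function
$x_1$ takes the values $2,1,0,0,1,2$ at these vertices. The polynomial of
the edge $[v_{21},v_{2c}]$ is $1$, since $\alpha_2=0$. So (R2) with
$\nu=dx_1$ reads
\[
rf_\omega=rf_{[v_{c2},v_{c1}]}\cdot rf_{[v_{c1},v_{1c}]}.
\]
The first factor on the right has Newton polytope $T$ if $c=3$, and $U$
if $c=4$. Since $w_c$ is constant on $\cD(\omega)$, the polynomial
$rf_\omega$ differs from $f_\omega$ only by a unit and a translation of
the torus.

Thus $f_\omega$ has a factor with Newton polytope $T$ and a factor with
Newton polytope $U$. These factors are irreducible and distinct, so $T+U$
is a Minkowski summand of $\Xi\times P$. But $T+U$ has an edge of length
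two parallel to $U$, whereas all such edges of $\Xi\times P$ have length
one. This is a contradiction. The statement on toric degenerations
follows, because their central fibres are positive
\cite[Proposition~4.20]{GS06}.

\emph{Step 2: $\foM(\check B,\check\P)$ is not empty.} The edges of
$\check\P$ are the cells $\check\rho$, and the outer polytope of
$\check\rho$ is $\Delta(\rho)$. If $\rho$ lies in a cut, this is a point.
Otherwise $\rho$ lies in a wall of $\Sigma$, spanned by the $w_a$ with
$a\in J$, say. Write $\kappa(\beta)$ for the change of slope of $\beta$
across this wall, and put $S_{J}=\conv\{w_a\mid a\in J\}$. The edge
lengths of $\Delta(\rho)$ are the numbers $\kappa(\beta_\omega)$. It
follows that $\Delta(\rho)=\kappa(\alpha_a)S_J$ if $\rho$ contains $v_a$,
and that otherwise
\[
\Delta(\rho)=\kappa\Big(\varphi-\sum_{a\in J}\alpha_a\Big)S_J
+\sum_{a\in J}\kappa(\alpha_a)\,S_{J\setminus\{a\}}.
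\]
All coefficients are non-negative, since $J$ contains at most one of $3$
and $4$.

The support functions $y\mapsto\min_{a\in J'}y_a$ of the simplices
$S_{J'}$, for $\emptyset\ne J'\subseteq J$, are linearly independent. One
sees this by evaluating them at the characteristic vectors of subsets.
Hence the assignment
\[
\sum_{J'}l_{J'}S_{J'}\longmapsto
\prod_{J'}\Big(\sum_{a\in J'}z^{w_a}\Big)^{l_{J'}}
\]
is well defined, from polytopes up to translation to polynomials up to
monomials. It takes sums to products, and it commutes with passing to
faces.

Take $s=1$, and let $f_{\check\rho}$ be the image of $\Delta(\rho)$. All
vertex coefficients are $1$, so (R1) holds. Condition (R2) at
$\check\tau$, for $\tau$ of codimension two, is the image of the
corresponding linear relation among the faces of the $\Delta(\rho)$ at
$\tau$. That relation can be checked on the lengths along each edge
$h:\omega\to\tau$. There it says that the boundary of the polygon
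$\cD(\omega)^h$ closes up. So we have found a point of
$\foM(\check B,\check\P)$.
\end{proof}

The dual of the type of this point is a decomposition on $B$. So in this
example decompositions exist, and only condition (D3) obstructs the log
structure.

\subsection{Remaining questions}

Our results concern positive log structures and the reduced moduli space.
They leave open the following questions.

(1) Which nilpotent structures can the equations of Definition~\ref{defR}
produce?

(2) Which components of $\foM(B,\P)$ consist of central fibres of toric
degenerations?

(3) In Corollary~\ref{mirror}, the directions transverse to the canonical
section come from interior lattice points of the $\Delta_i$. We expect
them to match the exceptional divisors of a crepant partial resolution of
a deformation of $X$, but we have not proved this.

\end{document}
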